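\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\PPn}{\mathcal{P}_n^{\succ}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Reach}{\mathcal{R}}
\newcommand{\xtrue}{x_{\mathrm{true}}}
\newcommand{\gm}{\mathbin{\#}}
\newcommand{\deferred}[1]{\noindent\textit{Proof.} Given in Appendix~\ref{#1}.\medskip}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Conservative fusion in networks of unknown topology:\\ Geometric Mean Intersection is optimal}
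\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal coordinate-free rule for fusing pairs of estimates in a network of unknown topology, where correlation is caused by double counting of independent measurements. Covariance Intersection (CI), although optimal against arbitrary correlations, is not optimal for this problem. Its weights can be enlarged by an explicit factor governed by the matrix geometric mean. The resulting rule is conservative in every network, uses the same messages as CI, and can improve on CI by a power of the number of sensors. We prove a matching converse: a coordinate-free rule, linear or not, that claims more information than this family allows at even one pair of inputs understates its error covariance by arbitrarily large factors in suitable networks. Inverse Covariance Intersection is such a rule. Finally, we show that any nonzero process noise makes CI optimal again.
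\end{abstract}

\section{Introduction}

When the nodes of a sensor network exchange estimates, one measurement can reach a node along several paths. In a tree, the repeated information can be tracked and subtracted \cite{Grime}. If the topology is unknown and a message consists only of an estimate and its covariance, the standard remedy is Covariance Intersection (CI) \cite{JU}, see the survey \cite{survey}. CI never understates the error covariance, however its inputs are correlated. Among unbiased linear rules for two estimates with this property, it is optimal. This was shown by Chen et al.\ \cite{Chen} for the trace, by Reinhardt et al.\ \cite{Reinhardt} for all strictly isotone costs, and by Trumpf, Zamani and Manzie \cite{TZM} for partial state estimates.

These theorems allow every cross-covariance, and one may hope that the correlation produced by double counting is milder. Ellipsoidal Intersection \cite{EI} and Inverse Covariance Intersection (ICI) \cite{ICI} were designed to exploit this. ICI is conservative when its inputs share a common estimate, and also under some weaker conditions \cite{ICI2}. Other structural assumptions lead to other rules, several of them provably optimal \cite{Cros,CLUE,Wu}, and \cite{TZM} singles out the use of such structure as a direction for further work. In all of these results the set of admissible joint covariances is a hypothesis. In a network this set is generated by the rule itself, since the output of one fusion is an input of the next. Keeping track of the correlations requires larger messages \cite{Radtke}.

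In this paper we make assumptions only about the measurements and ask for the best rule that stays conservative in \emph{every} network. In information form, the answer is to fuse $(y_1,Y_1)$ and $(y_2,Y_2)$ into $(m_1y_1+m_2y_2,\,m_1Y_1+m_2Y_2)$, where the CI constraint $m_1+m_2=1$ on the nonnegative weights is replaced by
\[
 (m_1+m_2\sqrt\lambda)^2\le m_1+m_2\lambda\quad\text{for every eigenvalue $\lambda$ of }Y_1^{-1}Y_2.
\]
We call this \emph{Geometric Mean Intersection} (GMI). Our results are:
\begin{itemize}
\item GMI is conservative in every network, for full and for partial estimates (Theorem~\ref{th:safe}). Already for a state in $\R^2$ it can improve on every choice of CI weights by a factor of order $N^{0.415}$, where $N$ is the number of sensors (Theorem~\ref{th:gain}).
\item A coordinate-free rule is either dominated by GMI at every pair of inputs or is overconfident by unbounded factors (Theorem~\ref{th:main}). Optimal fusion in networks is therefore equivalent to an explicit scalar problem (Corollary~\ref{cor:opt}).
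\item ICI is overconfident by unbounded factors (Corollary~\ref{cor:ICI}), and four sensors suffice to make it fail (Example~\ref{ex:ICI}).
\item With any nonzero process noise, CI is optimal among coordinate-free rules, even though all underlying noises are independent with known covariances (Theorem~\ref{th:dynamic}).
\end{itemize}
The guarantee for GMI combines two known facts: repeated CI weights each measurement by a scalar, as is familiar from consensus filtering \cite{Battistelli}, and the geometric mean has an extremal property due to Pusz and Woronowicz \cite{PW} and Ando \cite{Ando}. Most of the work lies in the converse. It concerns rules that fuse two estimates at a time, report a covariance that does not depend on the data, and commute with changes of coordinates. Example~\ref{ex:threshold} shows that the last assumption cannot be omitted.

Sections~\ref{sec:rules} and \ref{sec:problem} set up the problem and Section~\ref{sec:GMI} introduces GMI. Section~\ref{sec:reach} studies the errors that a rule can generate, which leads to the optimality theorem in Section~\ref{sec:opt}. Sections~\ref{sec:ICI} and \ref{sec:dynamic} treat ICI and process noise. General lemmas are collected in Appendix~\ref{app:lem}, the auxiliary results are proved in Appendix~\ref{app:aux}, and the main results in Appendix~\ref{app:main}.

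\section{Fusion rules and networks}\label{sec:rules}

Let $\Pn$ and $\PPn$ be the sets of real symmetric positive semi-definite and positive definite $n\times n$ matrices, with the L\"owner order $\preceq$. An \emph{estimate} of $\xtrue\in\R^n$ is a pair $(y,Y)$, where $Y\in\Pn$ is deterministic and $y$ is a random vector in the range of $Y$. Its \emph{error} is $\eta:=y-Y\xtrue$, and it is \emph{conservative} if
\[
 \E[\eta\eta^\top]\preceq Y.
\]
An estimator $\hat x$ of $H\xtrue$, with $H$ of full row rank and reported covariance $\hat P\succ0$, corresponds to $y=H^\top\hat P^{-1}\hat x$ and $Y=H^\top\hat P^{-1}H$. Conservativeness then means that $\hat P$ dominates the mean square error matrix of $\hat x$. We call an estimate \emph{full} if $Y\succ0$. A \emph{measurement} is an estimate $(z,Z)$ whose error has mean zero and covariance $Z$. The distribution of this error is otherwise arbitrary.

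\begin{defn}\label{def:rule}
A \emph{fusion rule} $\bF$ maps two pairs $(y_1,Y_1)$, $(y_2,Y_2)$ to a pair $(y,Y)$, where $Y=\bY(Y_1,Y_2)$ depends only on the matrices and $y$ is continuous in $(y_1,y_2)$. It is defined at least on all full inputs, and maps them to full outputs. It is \emph{coordinate-free} if, on full inputs, it commutes with
\begin{equation}\label{eq:change}
 (y,Y)\mapsto\bigl(A(y+Yc),\,AYA^\top\bigr)
\end{equation}
for every invertible $A$ and every $c\in\R^n$.
\end{defn}

We require neither linearity, nor unbiasedness, nor any regularity in $(Y_1,Y_2)$. The map \eqref{eq:change} is the effect of the substitution $x\mapsto A^{-\top}(x+c)$, so a rule is coordinate-free if it does not depend on the choice of origin, axes and units. Examples are CI and ICI with fixed weights, or with the smallest weight that is optimal for the determinant.

For a coordinate-free rule, the choice $c=-\xtrue$ shows that the output error is obtained by applying $\bF$ to $(\eta_1,Y_1)$ and $(\eta_2,Y_2)$. The choice $A=-I$ shows that $y_1=y_2=0$ gives $y=0$. By translation, inputs that agree are left unchanged:
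\begin{equation}\label{eq:agree}
 \bF\bigl((Y_1e,Y_1),(Y_2e,Y_2)\bigr)=(Ye,Y),\qquad Y=\bY(Y_1,Y_2),\quad e\in\R^n.
\end{equation}

\begin{defn}\label{def:network}
A \emph{network} is a finite sequence of estimates that starts with $(0,0)$ and in which every further member is either
\begin{enumerate}
\item the \emph{update} $(y+z,Y+Z)$ of an earlier member $(y,Y)$ with a new measurement $(z,Z)$, or
\item the \emph{fusion} of two earlier members.
\end{enumerate}
The errors of the measurements are independent.
\end{defn}

The first operation is the Kalman update. Each measurement enters exactly once, but an estimate can be reused any number of times. The definition therefore covers all communication graphs and schedules that do not depend on the data, including cycles, delays and lost messages.

\section{Optimal conservative fusion in networks}\label{sec:problem}

\begin{defn}
The \emph{overconfidence} $\Omega(\bF)\in[1,\infty]$ is the infimum of all $C$ such that $\E[\eta\eta^\top]\preceq CY$ for every estimate in every network that uses $\bF$, for all $\xtrue$ and all distributions of the measurement errors. The rule is \emph{network-conservative} if $\Omega(\bF)=1$.
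\end{defn}

For linear rules only the first two moments matter, so the measurements may then be taken Gaussian. As in \cite{Reinhardt,TZM}, we compare reported covariances by a \emph{strictly isotone} cost $J\colon\PPn\to\R$, meaning that $P\preceq P'$ and $P\ne P'$ imply $J(P)<J(P')$.

\begin{defn}
Let $\mathcal F$ be the set of coordinate-free, network-conservative fusion rules. The \emph{optimal network fusion problem} at $Y_1,Y_2\in\PPn$ is
\begin{equation}\label{eq:NF}\tag{NF}
 \min_{\bF\in\mathcal F}J\bigl(\bY(Y_1,Y_2)^{-1}\bigr).
\end{equation}
A rule \emph{beats CI} at $Y_1,Y_2\in\PPn$ if there is no $\alpha\in[0,1]$ with $\bY(Y_1,Y_2)\preceq\alpha Y_1+(1-\alpha)Y_2$.
\end{defn}

\section{The geometric mean family}\label{sec:GMI}

For $Y_1,Y_2\in\Pn$, the \emph{geometric mean} $Y_1\gm Y_2$ is the largest \emph{symmetric} matrix $X$ for which
\begin{equation}\label{eq:block}
 \begin{pmatrix}Y_1&X\\X&Y_2\end{pmatrix}\succeq0,
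\end{equation}
see Lemma~\ref{lem:gm}. It is relevant here because cross-covariances of errors remain symmetric throughout a network as long as all fusion weights are scalars.

\begin{defn}
Let $\W(Y_1,Y_2)$ be the set of $m=(m_1,m_2)\in[0,\infty)^2$ with
\begin{equation}\label{eq:W}
 m_1^2Y_1+m_2^2Y_2+2m_1m_2\,(Y_1\gm Y_2)\preceq m_1Y_1+m_2Y_2.
\end{equation}
A \emph{GMI step} is a fusion of the form
\begin{equation}\label{eq:scalar}
 y=m_1y_1+m_2y_2,\qquad Y=m_1Y_1+m_2Y_2,
\end{equation}
with a nonzero $m\in\W(Y_1,Y_2)$ that does not depend on the data.
\end{defn}

\begin{prop}\label{prop:W}
The set $\W(Y_1,Y_2)$ is convex, contains the CI weights $(\alpha,1-\alpha)$ for $\alpha\in[0,1]$, and is unchanged by a change of coordinates. If $Y_1,Y_2\succ0$ and $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $Y_1^{-1}Y_2$, then \eqref{eq:W} is equivalent to
\begin{equation}\label{eq:eig}
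 (m_1+m_2\sqrt{\lambda_j})^2\le m_1+m_2\lambda_j,\qquad j=1,\dots,n.
\end{equation}
In that case $\W(Y_1,Y_2)=\{s\cdot(\alpha,1-\alpha)\mid\alpha\in[0,1],\ 0\le s\le s(\alpha)\}$, where
\begin{equation}\label{eq:s}
 s(\alpha):=1+\alpha(1-\alpha)\min_j\left(\frac{1-\sqrt{\lambda_j}}{\alpha+(1-\alpha)\sqrt{\lambda_j}}\right)^2.
\end{equation}
\end{prop}
\deferred{app:aux}

For full inputs, GMI thus keeps the CI state estimate and divides the CI covariance by up to $s(\alpha)$. We have $s(\alpha)>1$ exactly when $0<\alpha<1$ and $Y_1-Y_2$ is non-singular. For partial estimates whose ranges intersect trivially, $Y_1\gm Y_2=0$ and the Kalman weights $(1,1)$ are allowed. Weights with sum above one also occur in \cite{Wu}, but there they rest on a known bound for the correlation.

\begin{thm}\label{th:safe}
If every fusion in a network is a GMI step, then every estimate in the network is unbiased and conservative. This remains true if the measurement errors are only uncorrelated, with mean zero and covariances bounded above by the matrices $Z$.
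\end{thm}
\deferred{app:main}

The nodes may select their weights by different criteria, coordinate-free or not, and some of them may simply use CI. The factors $s(\alpha)$ accumulate along a network, as the problem of fitting a straight line shows.

\begin{thm}\label{th:gain}
Let $n=2$, $N=2^D$ and $h_k=(1,k)^\top$, and take measurements with $Z_k=h_kh_k^\top$ for $k=1,\dots,N$. Fuse them along the balanced binary tree that joins adjacent blocks of indices, using the largest equal weights in $\W$ at each step. The resulting information matrix satisfies
\[
 Y\succeq\tfrac14N^{\log_2(4/3)}\,Y_{\mathrm{CI}}
\]
for every $Y_{\mathrm{CI}}$ obtainable from the same $N$ estimates by CI fusions, in any order and with any weights.
\end{thm}
\deferred{app:aux}

\section{Reachable errors}\label{sec:reach}

For the converse we follow the error of a single scalar measurement through a network, on the event that all other measurement errors vanish. For $Y\succ0$, the size of an error is measured by
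\[
 q(\eta,Y):=\eta^\top Y^{-1}\eta,
\]
which is invariant under $(\eta,Y)\mapsto(A\eta,AYA^\top)$.

\begin{defn}
Let $\bF$ be coordinate-free, $h\in\R^n\setminus\{0\}$ and $\xi\ge1$. The \emph{reachable set} $\Reach(h,\xi)$ is the smallest set of deterministic pairs that contains $(0,0)$ and $(\xi h,hh^\top)$ and is closed under
\begin{enumerate}
\item[(a)] replacing $(\eta,Y)$ by $(\eta,Y')$ with $Y'\succeq Y$, and
\item[(b)] applying $\bF$ to two full members.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:reach}
The set $\Reach(h,\xi)$ is invariant under $(\eta,Y)\mapsto(A\eta,AYA^\top)$ for every invertible $A$ with $Ah=h$. Its full members satisfy $q(\eta,Y)\le4\xi^2\Omega(\bF)$.
\end{prop}
\deferred{app:aux}

A rule that beats CI amplifies a suitable common error. Coordinate freedom makes it possible to repeat this amplification.

\begin{prop}\label{prop:tree}
Let $\bF$ be coordinate-free and beat CI at some pair. Then there is $\gamma>1$ with the following property. For every $e\ne0$, $\delta>0$ and $D\in\mathbb N$, there is a binary tree of fusions of depth $D$ whose leaves are full pairs $(Y_\ell e,Y_\ell)$ with $q\le\delta$ and whose root has $q=\gamma^D\delta$.
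\end{prop}
\deferred{app:aux}

Such a rule can have bounded overconfidence only if it is unable to generate the leaves of these trees. We will see that it can generate all of them, up to a change of coordinates, as soon as it turns the error $h$ into any other direction. This forces the form of the rule.

\begin{thm}\label{th:scalar}
Let $\bF$ be coordinate-free with $\Omega(\bF)<\infty$, and let it beat CI at some pair. Then at \emph{every} pair of non-proportional matrices $Y_1,Y_2\in\PPn$ it has the form \eqref{eq:scalar}, with real weights that depend only on $(Y_1,Y_2)$.
\end{thm}
\deferred{app:main}

The proof of Theorem~\ref{th:safe} needs scalar weights at all earlier fusions. Theorem~\ref{th:scalar} shows that this restriction is the price of any coordinate-free improvement on CI.

\section{Optimality of Geometric Mean Intersection}\label{sec:opt}

It remains to decide which scalar weights are admissible. Weights outside $\W$ may be harmless in a small network, but the next theorem shows that they are not harmless in all networks.

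\begin{thm}\label{th:main}
Let $\bF$ be coordinate-free with $\Omega(\bF)<\infty$, and let $Y_1,Y_2\in\PPn$. If $\bF$ beats CI at $(Y_1,Y_2)$, then it is a GMI step at this pair. In every case,
\begin{equation}\label{eq:bound}
 \bY(Y_1,Y_2)\preceq m_1Y_1+m_2Y_2\quad\text{for some }m\in\W(Y_1,Y_2).
\end{equation}
The bound \eqref{eq:bound} also holds for nonzero $Y_1,Y_2\in\Pn$ whenever $\bY(Y_1,Y_2)$ is defined and equals $\lim_{\epsilon\downarrow0}\bY(Y_1+\epsilon I,Y_2+\epsilon I)$.
\end{thm}
\deferred{app:main}

Since the hypothesis is only $\Omega(\bF)<\infty$, a coordinate-free rule that violates \eqref{eq:bound} cannot be repaired by multiplying the covariances it finally reports by a fixed safety factor.

\begin{cor}\label{cor:opt}
Let $J$ be strictly isotone and $Y_1,Y_2\in\PPn$, and put $Y^\alpha:=s(\alpha)(\alpha Y_1+(1-\alpha)Y_2)$. The information matrices reported by the solutions of \eqref{eq:NF} are exactly the matrices $Y^{\alpha^\ast}$, where $\alpha^\ast$ solves
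\begin{equation}\label{eq:GMI}\tag{GMI}
 \min_{\alpha\in[0,1]}J\bigl((Y^\alpha)^{-1}\bigr).
\end{equation}
Solutions exist if $J$ is continuous. For $J=\det$, a single rule in $\mathcal F$ solves \eqref{eq:NF} at all pairs.
\end{cor}
\deferred{app:main}

In particular, CI is strictly suboptimal whenever it has an optimal weight in $(0,1)$ and $Y_1-Y_2$ is non-singular. If $Y_1-Y_2$ is singular, then $s\equiv1$ and CI cannot be improved.

\section{Inverse Covariance Intersection}\label{sec:ICI}

ICI \cite{ICI} reports $Y=Y_1+Y_2-(\omega Y_1^{-1}+(1-\omega)Y_2^{-1})^{-1}$ with a weight $\omega\in[0,1]$. For $\omega=\frac12$ it can be written as
\begin{equation}\label{eq:ICI}
 y=M_1y_1+M_2y_2,\qquad Y=M_1Y_1+M_2Y_2,\qquad M_i:=Y_i(Y_1+Y_2)^{-1}.
\end{equation}

\begin{cor}\label{cor:ICI}
For $n\ge2$, ICI with $\omega=\frac12$ and ICI with the determinant-optimal weight both have $\Omega=\infty$.
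\end{cor}
\deferred{app:aux}

This does not contradict the consistency theorems of \cite{ICI,ICI2}. It shows that repeated use of ICI does not preserve their hypotheses. The effect is visible in a small network.

\begin{exmp}\label{ex:ICI}
Four sensors observe a straight line at the points $k=0,1,2,3$, with readings $r_k$ and independent noise of variance one. In each of three rounds, fuse all pairs of neighbouring estimates by \eqref{eq:ICI}. The first round just adds independent information. In the other two rounds, $\omega=\frac12$ is determinant-optimal by symmetry and concavity of $\log\det Y$ in $\omega$.

Describe an estimate built from $L$ consecutive sensors by the value $a$ at their centre and the slope $b$. By induction, its information matrix is $L\diag(1,(L-1)/4)$. Indeed, relative to their common centre, two neighbours have
\[
 Y_\pm=L\begin{pmatrix}1&\pm1/2\\ \pm1/2&L/4\end{pmatrix},
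\]
and \eqref{eq:ICI} gives $Y=(L+1)\diag(1,L/4)$ together with
\[
 \hat a=\frac{\hat a_++\hat a_-}2+\frac{(L-1)(\hat b_+-\hat b_-)}{4(L+1)},\qquad
 \hat b=\frac{2(\hat a_+-\hat a_-)}{L+1}+\frac{(L-1)(\hat b_++\hat b_-)}{2(L+1)}.
\]
After two rounds, $\hat a=(r_k+r_{k+1}+r_{k+2})/3$ and $\hat b=(r_{k+2}-r_k)/2$. After the third,
\[
 \hat a=\tfrac1{48}(11r_0+13r_1+13r_2+11r_3).
\]
Its variance is $145/576$, whereas ICI reports $1/4=144/576$.
\end{exmp}

A rule that depends on the units can arrange to use ICI at most once along every path. This shows that Theorem~\ref{th:main} needs an invariance assumption.

\begin{exmp}\label{ex:threshold}
Use \eqref{eq:ICI} if $\det Y_1<1$, $\det Y_2<1$ and the result has $\det Y\ge1$. Otherwise use determinant-optimal CI. Determinants never decrease along such a network, so the inputs of an ICI step were formed by updates and CI alone. They therefore satisfy $Y_i=\sum_kw_{ik}Z_k$ with $w_{ik}\in[0,1]$, and their cross-covariance $X=\sum_kw_{1k}w_{2k}Z_k$ satisfies $0\preceq X\preceq Y_1,Y_2$. Hence
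\[
 M_1XM_2^\top+M_2XM_1^\top\preceq M_1Y_2M_1^\top+M_2Y_1M_2^\top,
\]
and the output has $\Cov(\eta)\preceq\sum_iM_i(Y_1+Y_2)M_i^\top=Y$. The rule is thus network-conservative. By the computation in the proof of Corollary~\ref{cor:ICI}, it violates \eqref{eq:bound} at $Y_1=\frac13\diag(1,4)$, $Y_2=\frac13\diag(4,1)$.
\end{exmp}

\section{Process noise}\label{sec:dynamic}

Now let the state evolve by $x^+=Tx+w$, where $T$ is invertible and the process noises $w$ have mean zero and covariance $Q$. They are independent of each other and of the measurement errors. In a \emph{dynamic network}, updates and fusions combine objects that refer to the same time, and a full estimate may also be \emph{predicted}. In terms of $\hat x=Y^{-1}y$ and $\hat P=Y^{-1}$, prediction is the map $(\hat x,\hat P)\mapsto(T\hat x,\,T\hat PT^\top+Q)$. Let $\Omega_{T,Q}(\bF)$ be the overconfidence over all dynamic networks and noise distributions.

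If $Q=0$, prediction is a change of coordinates and Theorem~\ref{th:safe} continues to hold. Every other value of $Q$ changes the answer.

\begin{thm}\label{th:dynamic}
Fix $T$ and $Q\ne0$. CI has $\Omega_{T,Q}=1$. Every coordinate-free rule that beats CI at some pair has $\Omega_{T,Q}=\infty$, and a single time step suffices to show this.
\end{thm}
\deferred{app:main}

Rules such as Split CI \cite{Cros} are not affected, since they use information beyond the two pairs $(y_i,Y_i)$. GMI also remains usable in filters that, like the hybrid scheme of \cite{Battistelli}, exchange new measurements separately from predictions. The measurements of one sampling period can be fused by GMI, and the result can be added to any conservative prediction because the two errors are uncorrelated.

\section{Conclusion}

Requiring conservativeness in every network, rather than for every cross-covariance, leads to a fusion problem with an exact solution. If double counting is the only source of correlation, the optimal coordinate-free rule keeps a CI estimate and divides its covariance by the factor \eqref{eq:s}. If there is process noise, it is CI itself. In both cases, claiming more information leads to unbounded overconfidence. We have not determined the optimal network rule for fusing three or more estimates in one step, a case in which CI is suboptimal even against arbitrary correlations \cite{Ajgl,Reinhardt}.

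\appendix
\section{Lemmas}\label{app:lem}

The first three lemmas are known.

\begin{lem}\label{lem:gm}
For $Y_1,Y_2\in\Pn$, the set of symmetric $X$ satisfying \eqref{eq:block} has a largest element $Y_1\gm Y_2$. If $Y_1,Y_2\succ0$, it equals $Y_1^{1/2}(Y_1^{-1/2}Y_2Y_1^{-1/2})^{1/2}Y_1^{1/2}$. The geometric mean is monotone in both arguments, commutes with congruence by invertible matrices, and satisfies $0\preceq2(Y_1\gm Y_2)\preceq Y_1+Y_2$.
\end{lem}

\begin{proof}
The first two statements are due to \cite{Ando,PW}. A textbook proof for the definite case is in \cite[Section~4.1]{Bhatia}, and the general case follows by taking the decreasing limit of $(Y_1+\epsilon I)\gm(Y_2+\epsilon I)$. Monotonicity and the congruence property follow from maximality. For the final inequalities, note that $X=0$ satisfies \eqref{eq:block}, and test \eqref{eq:block} with vectors $(v,-v)$.
\end{proof}

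\begin{lem}\label{lem:yuan}
Let $Y,Y_1,Y_2$ be symmetric. If $Y\not\preceq\alpha Y_1+(1-\alpha)Y_2$ for all $\alpha\in[0,1]$, then $u^\top Yu>\max_iu^\top Y_iu$ for some $u$.
\end{lem}

\begin{proof}
Yuan's lemma \cite{Yuan} states that if symmetric matrices $S_1,S_2$ satisfy $\max_iu^\top S_iu\ge0$ for all $u$, then some convex combination of them is positive semi-definite. Apply it to $S_i=Y_i-Y$. In terms of ellipsoids, this is the theorem of Kahan \cite{Kahan} used in \cite{Reinhardt,TZM}.
\end{proof}

\begin{lem}\label{lem:gram}
Let $Y,Y'\in\PPn$ and $B,B'\in\R^{n\times k}$ satisfy $B^\top Y^{-1}B=B'^\top Y'^{-1}B'$. Then there is an invertible $A$ with $AB=B'$ and $AYA^\top=Y'$.
\end{lem}

\begin{proof}
The matrices $Y^{-1/2}B$ and $Y'^{-1/2}B'$ have the same Gram matrix, so an orthogonal $U$ maps the first to the second. Take $A=Y'^{1/2}UY^{-1/2}$.
\end{proof}

\begin{lem}\label{lem:growth}
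Let $m_1,m_2\ge0$, $\lambda>0$ and $\mu:=m_1+m_2\lambda>0$. Suppose that $\varphi\colon[1,\infty)\to\R$ satisfies $1\le\varphi(t)\le C\sqrt t$ for some $C$, and that
\begin{equation}\label{eq:super}
 \varphi(t)\ge m_1\varphi(t/\mu)+m_2\varphi(\lambda t/\mu)
\end{equation}
whenever all three arguments are at least $1$. Then $m_1+m_2\sqrt\lambda\le\sqrt\mu$.
\end{lem}

\begin{proof}
Put $a_1:=-\log\mu$, $a_2:=\log(\lambda/\mu)$, $a:=\max_i|a_i|$ and $\Phi(\beta):=m_1e^{\beta a_1}+m_2e^{\beta a_2}$. The function $\Phi$ is convex with $\Phi(1)=1$, and the claim is that $\Phi(\frac12)\le1$. Suppose not. Choose $\beta_0\in(\frac12,1)$ with $\Phi(\beta_0)>1$. By convexity, $\Phi(\beta)\ge\Phi(\beta_0)$ for all $\beta\le\beta_0$.

For $\tau\ge0$ and $\epsilon>0$, let
\[
 \psi(\tau):=\log\varphi(e^\tau),\qquad\chi(\tau):=\psi(\tau)-\beta_0\tau+\epsilon\tau^2.
\]
Since $\psi\ge0$, the function $\chi$ is bounded below, and $\chi\ge-\beta_0a$ on $[0,a]$. Evaluating at $\tau=(\beta_0-\frac12)/(2\epsilon)$ gives
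\[
 \inf\chi\le\log C-\frac{(\beta_0-\frac12)^2}{4\epsilon}.
\]
For all small $\epsilon$, a point $\tau_\ast$ with $\chi(\tau_\ast)\le\inf\chi+\epsilon$ therefore satisfies $\tau_\ast>a$. With $\beta:=\beta_0-2\epsilon\tau_\ast$, the inequality $\chi(\tau_\ast+a_i)\ge\chi(\tau_\ast)-\epsilon$ reads
\[
 \psi(\tau_\ast+a_i)-\psi(\tau_\ast)\ge\beta a_i-\epsilon(a_i^2+1).
\]
Substituting this into \eqref{eq:super} at $t=e^{\tau_\ast}$ gives
\[
 1\ge e^{-\epsilon(a^2+1)}\Phi(\beta)\ge e^{-\epsilon(a^2+1)}\Phi(\beta_0).
\]
This is false for small $\epsilon$.
\end{proof}

\section{Proofs of auxiliary results}\label{app:aux}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
Tested against a fixed vector, the left side of \eqref{eq:W} is a positive semi-definite quadratic form in $m$ by \eqref{eq:block}, and the right side is linear in $m$. Hence $\W$ is convex. By Lemma~\ref{lem:gm}, the left side is at most $(m_1+m_2)(m_1Y_1+m_2Y_2)$, so $\W$ contains the CI weights. The same lemma gives invariance under congruence.

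For definite inputs we may thus assume $Y_1=I$ and $Y_2=\diag(\lambda_j)$. Then $Y_1\gm Y_2=\diag(\sqrt{\lambda_j})$, and \eqref{eq:W} becomes \eqref{eq:eig}. Formula \eqref{eq:s} follows by substituting $m=s\cdot(\alpha,1-\alpha)$ and using
\[
 \alpha+(1-\alpha)\lambda=\bigl(\alpha+(1-\alpha)\sqrt\lambda\bigr)^2+\alpha(1-\alpha)\bigl(1-\sqrt\lambda\bigr)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gain}]
The average of the $Z_k$ over a block of $L$ consecutive indices has determinant $(L^2-1)/12$. Let $S_-$ and $S_+$ be these averages for two adjacent blocks, so that $S:=(S_-+S_+)/2$ is the average over their union. We claim that
\[
 S_-\gm S_+=\kappa S,\qquad\kappa:=\sqrt{\frac{\det S_\pm}{\det S}}=\sqrt{\frac{L^2-1}{4L^2-1}}\le\frac12.
\]
For $L>1$, a congruence turns $S_-$ and $S_+$ into $I$ and $\diag(\lambda,1/\lambda)$, and both sides become $\diag(\sqrt\lambda,1/\sqrt\lambda)$. For $L=1$ both sides vanish, because a symmetric solution of \eqref{eq:block} has its range in the intersection of the two ranges.

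Suppose that the inputs of a fusion are $cS_-$ and $cS_+$. For equal weights $m_1=m_2=m$, condition \eqref{eq:W} reads $2m^2(1+\kappa)\le2m$. The largest solution is $m=1/(1+\kappa)$, and the output is $c'S$ with $c'=2c/(1+\kappa)\ge\frac43c$. All fusions at one level have the same $c$ and $\kappa$. By induction, $Y\succeq(4/3)^D\bar S$, where $\bar S:=\frac1N\sum_kZ_k$.

For $N\ge2$ (the case $N=1$ is trivial),
\[
 h_k^\top\bar S^{-1}h_k=1+\frac{12\,(k-\frac{N+1}2)^2}{N^2-1}<4,
\]
so $Z_k\preceq4\bar S$. Every $Y_{\mathrm{CI}}$ is a convex combination of the $Z_k$, and hence $Y_{\mathrm{CI}}\preceq4\bar S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reach}]
If $Ah=h$, the transformation fixes both generators and commutes with (a) and (b). This proves the invariance.

A full member $(\eta,Y)$ is derived from the generators in finitely many steps, and we turn this derivation into a network. First update $(0,0)$ with a measurement that has $Z=hh^\top$. Let its error be $\pm\xi h$ with probability $1/(2\xi^2)$ each, and $0$ otherwise. Every use of the second generator refers to this one estimate. Each step (b) becomes a fusion. Each step (a) becomes an update with a new measurement that has $Z=Y'-Y$. Let its error be $0$ with probability $1-\epsilon$, and centred Gaussian with covariance $Z/\epsilon$ otherwise. All these errors have the required mean and covariance.

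For small $\epsilon$, there is an event of probability at least $1/(4\xi^2)$ on which the first measurement error is $\xi h$ and all others vanish. On this event the error $\tilde\eta$ of the final estimate equals $\eta$. With $v:=Y^{-1}\eta$ and $q:=q(\eta,Y)$, we obtain
\begin{equation}\label{eq:event}
 \frac{q^2}{4\xi^2}\le\E[(v^\top\tilde\eta)^2]\le\Omega(\bF)\,v^\top Yv=\Omega(\bF)\,q,
\end{equation}
where we may assume that $\Omega(\bF)<\infty$. The bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Let $\bF$ beat CI at $(Y_1,Y_2)$, with output matrix $Y_F$. By Lemma~\ref{lem:yuan} there are $u$ and $\gamma>1$ with $u^\top Y_Fu=1$ and $u^\top Y_iu\le1/\gamma$ for $i=1,2$.

Given any $Y\succ0$, put $c:=(e^\top Ye)^{1/2}$. Lemma~\ref{lem:gram}, applied to the vectors $cY_Fu$ and $Ye$, gives an $A$ with $AY_FA^\top=Y$ and $cAY_Fu=Ye$. These two equations imply $A^\top e=cu$. The matrices $Y_i':=AY_iA^\top$ therefore satisfy
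\[
 \bY(Y_1',Y_2')=Y,\qquad e^\top Y_i'e\le\gamma^{-1}e^\top Ye.
\]
Start from any $Y\succ0$ with $e^\top Ye=\gamma^D\delta$ and apply this splitting for $D$ levels. By \eqref{eq:agree}, the leaves $(Y_\ell e,Y_\ell)$ fuse to $(Ye,Y)$. Finally, $q(Y'e,Y')=e^\top Y'e$ for every $Y'\succ0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ICI}]
Take $Y_1=\diag(1,4,1,\dots,1)$ and $Y_2=\diag(4,1,1,\dots,1)$. For ICI, $\log\det Y$ is strictly concave in $\omega$ and symmetric about $\frac12$, so both versions use $\omega=\frac12$. The first two diagonal entries of the output then sum to $34/5$.

If $m\in\W(Y_1,Y_2)$ and $s:=m_1+m_2$, the first two diagonal entries of \eqref{eq:W} give
\[
 \tfrac92s^2\le(m_1+2m_2)^2+(2m_1+m_2)^2\le5s.
\]
The corresponding entries of $m_1Y_1+m_2Y_2$ thus sum to $5s\le50/9<34/5$. Hence \eqref{eq:bound} fails, and Theorem~\ref{th:main} gives $\Omega=\infty$.
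\end{proof}

\section{Proofs of main results}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{th:safe}]
Let $\nu_k$ be the measurement errors. Every error in the network has the form $\sum_kw_k\nu_k$ with deterministic scalars $w_k$, and so has mean zero. We prove $\Cov(\eta)\preceq Y$ by induction along the network. An update preserves this inequality because the new measurement error is uncorrelated with all earlier ones.

Consider a fusion with input errors $\eta_i=\sum_kw_{ik}\nu_k$. Their cross-covariance
\[
 X:=\E[\eta_1\eta_2^\top]=\sum_kw_{1k}w_{2k}\Cov(\nu_k)
\]
is symmetric. By the induction hypothesis, the block matrix in \eqref{eq:block} dominates the joint covariance of $(\eta_1,\eta_2)$, so it is positive semi-definite. Lemma~\ref{lem:gm} gives $X\preceq Y_1\gm Y_2$. Therefore
\[
 \Cov(m_1\eta_1+m_2\eta_2)\preceq m_1^2Y_1+m_2^2Y_2+2m_1m_2\,(Y_1\gm Y_2)\preceq m_1Y_1+m_2Y_2.\qedhere
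\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scalar}]
\emph{Step 1: every full member of every set $\Reach(h,\xi)$ has $\eta\in\R h$.}
Suppose that $(\eta_0,Y_0)\in\Reach:=\Reach(h,\xi)$ is full and $\eta_0\notin\R h$. In particular, $n\ge2$. Let $B_0:=(h\ \ \eta_0)$, and let $2\delta>0$ be the smallest eigenvalue of $\Gamma_0:=B_0^\top Y_0^{-1}B_0$. We claim that
\begin{equation}\label{eq:open}
 Y\succ0,\quad\eta\notin\R h,\quad q(\eta,Y)\le\delta,\quad h^\top Y^{-1}h\le\delta
 \qquad\Longrightarrow\qquad(\eta,Y)\in\Reach.
\end{equation}
To see this, put $B:=(h\ \ \eta)$ and $\Gamma:=B^\top Y^{-1}B\succ0$. Then $\Gamma\preceq(\tr\Gamma)I\preceq\Gamma_0$, so $S:=\Gamma^{-1}-\Gamma_0^{-1}\succeq0$. With $Y_0':=Y_0+B_0SB_0^\top$, operation (a) gives $(\eta_0,Y_0')\in\Reach$, and the matrix inversion lemma gives
\[
 B_0^\top Y_0'^{-1}B_0=(\Gamma_0^{-1}+S)^{-1}=\Gamma.
\]
By Lemma~\ref{lem:gram} there is an $A$ with $Ah=h$, $A\eta_0=\eta$ and $AY_0'A^\top=Y$. Proposition~\ref{prop:reach} now yields \eqref{eq:open}.

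Take the tree of Proposition~\ref{prop:tree} for this $\delta$, any $e\ne0$ and any depth $D$. Its finitely many leaf vectors $Y_\ell e$ are nonzero. Since $n\ge2$, there is an invertible $A_0$ such that none of the vectors $A_0Y_\ell e$ lies in $\R h$. Transform the whole tree by $A=rA_0$. The result is again a tree of fusions, with the same values of $q$. For large $r$, all leaves satisfy $h^\top(AY_\ell A^\top)^{-1}h\le\delta$, so they lie in $\Reach$ by \eqref{eq:open}. Then so does the root, and Proposition~\ref{prop:reach} gives $\gamma^D\delta\le4\xi^2\Omega(\bF)$. This is impossible for large $D$.

\emph{Step 2: the weights are scalars.}
Let $Y_1,Y_2\succ0$ be non-proportional. Choose coordinates in which $Y_1=I$ and $Y_2=\Lambda=\diag(\lambda_j)$, where the $\lambda_j$ are not all equal. Both matrices are invariant under sign changes of the coordinates. Hence so is $Y_F:=\bY(I,\Lambda)$, which means that $Y_F=\diag(\mu_j)$.

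Let $g(d)$ be the output vector for the inputs $(d,I)$ and $(0,\Lambda)$, where $d\ne0$. For large $\xi$, the vector $h=d/\xi$ satisfies $hh^\top\preceq I$, so both inputs lie in $\Reach(h,\xi)$. By Step~1,
\[
 g(d)=m_1(d)\,d
\]
for a scalar $m_1(d)$. Translating by $c=-d$ shows that the inputs $(0,I)$ and $(-\Lambda d,\Lambda)$ have the output vector $g(d)-Y_Fd$. These inputs lie in $\Reach(-\Lambda d/\xi,\xi)$ for large $\xi$, so Step~1 also gives
\[
 g(d)-Y_Fd=-m_2(d)\,\Lambda d
\]
for a scalar $m_2(d)$. Subtracting, $Y_Fd=m_1(d)\,d+m_2(d)\,\Lambda d$. If no coordinate of $d$ vanishes, this says that $\mu_j=m_1(d)+m_2(d)\lambda_j$ for all $j$. Two of the $\lambda_j$ differ, so these equations determine $m_1$ and $m_2$ independently of $d$. Thus $Y_F=m_1I+m_2\Lambda$, and $g(d)=m_1d$ for all $d$ by continuity.

Arbitrary input vectors can be written as $y_1=d+c$ and $y_2=\Lambda c$. Their output is $g(d)+Y_Fc=m_1y_1+m_2y_2$.
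\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\bF$ does not beat CI at $(Y_1,Y_2)$, then \eqref{eq:bound} holds with CI weights. Assume therefore that it does. Choose coordinates in which $Y_1=I$ and $Y_2=\diag(\lambda_j)$, and write $Y_F:=\bY(Y_1,Y_2)$.

\emph{Step 1: the inputs are not proportional.}
Suppose that $Y_2=\lambda I$. Invariance under orthogonal matrices gives $Y_F=\mu I$, and beating CI means that $\mu>\max(1,\lambda)$. By scaling, $\bF$ fuses the matrices $(t/\mu)I$ and $(\lambda t/\mu)I$ into $tI$, for every $t>0$. Given $t>1$, repeat this splitting until all leaves have matrices $t_\ell I$ with $t_\ell\le1$. This takes finitely many steps, since each splitting reduces the scalar by a factor of at least $\mu/\max(1,\lambda)$.

All leaves can be taken from a single chain of updates with Gaussian measurements $(z_k,Z_k)$ such that $\sum_kZ_k\preceq I$. Let $\hat x=y/t$ be the state estimate at the root, and let $\bar x:=(\sum_kZ_k)^{-1}\sum_kz_k$. We now use the classical argument for translation equivariant estimators. By \eqref{eq:change}, $\hat x-\bar x$ is a function of the residuals $z_k-Z_k\bar x$. These are uncorrelated with the centred Gaussian vector $\bar x-\xtrue$, and hence independent of it. The mean square error of $\hat x$ in every direction is thus at least that of $\bar x$, and $\Cov(\bar x)\succeq I$. The reported covariance is $I/t$, so $\Omega(\bF)\ge t$. Since $t$ was arbitrary, this is a contradiction.

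By Theorem~\ref{th:scalar}, the rule therefore has the form \eqref{eq:scalar} at $(Y_1,Y_2)$, with real weights $m_1,m_2$. Fix an index $j$, and put $\lambda:=\lambda_j$ and $\mu:=m_1+m_2\lambda$. Since $Y_F\succ0$, we have $\mu>0$.

\emph{Step 2: reduction to two scalars.}
Fix $h\ne0$, and call $1/(h^\top Y^{-1}h)$ the \emph{level} of a matrix $Y\succ0$. By Lemma~\ref{lem:gram} and Proposition~\ref{prop:reach}, whether $(wh,Y)$ lies in $\Reach(h,1)$ depends only on the scalar $w$ and the level $t$ of $Y$. Let $\mathcal S$ be the set of pairs $(w,t)$ for which it does. Operation (a) gives $(0,t)\in\mathcal S$ for all $t>0$. It also gives $(1,t)\in\mathcal S$ for $t\ge1$, because $Y\succeq hh^\top$ in that case. By Proposition~\ref{prop:reach},
\begin{equation}\label{eq:Sbound}
 w^2\le4\,\Omega(\bF)\,t\qquad\text{for all }(w,t)\in\mathcal S.
\end{equation}
Given $t>0$, choose an invertible $A$ for which $A^{-1}h$ is $\sqrt{\mu/t}$ times the $j$th standard basis vector. The matrices $AY_1A^\top$, $AY_2A^\top$ and $AY_FA^\top$ then have the levels $t/\mu$, $\lambda t/\mu$ and $t$. The rule uses the same weights at the transformed pair, so
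\begin{equation}\label{eq:Sstep}
 (w_1,t/\mu),\ (w_2,\lambda t/\mu)\in\mathcal S\quad\Longrightarrow\quad(m_1w_1+m_2w_2,\,t)\in\mathcal S.
\end{equation}

\emph{Step 3: the weights are nonnegative.}
Suppose that $m_2<0$. Then $Y_F\preceq m_1Y_1$, so beating CI forces $m_1>1$, and hence $\mu<m_1<m_1^2$. Starting from $(1,1)$ and applying \eqref{eq:Sstep} with $w_2=0$ gives $(m_1^k,\mu^k)\in\mathcal S$ for all $k$. This contradicts \eqref{eq:Sbound}. If $m_1<0$, then in the same way $m_2>1$ and $\mu/\lambda<m_2^2$, and the pairs $(m_2^k,(\mu/\lambda)^k)\in\mathcal S$ contradict \eqref{eq:Sbound}.

\emph{Step 4: the weights lie in $\W$.}
For $t\ge1$, let $\varphi(t):=\sup\{w\mid(w,t)\in\mathcal S\}$. By Step~2, $1\le\varphi(t)\le2\sqrt{\Omega(\bF)\,t}$. Since $m_1,m_2\ge0$, taking suprema in \eqref{eq:Sstep} gives \eqref{eq:super}. Lemma~\ref{lem:growth} yields $(m_1+m_2\sqrt\lambda)^2\le\mu$. As $j$ was arbitrary, this is \eqref{eq:eig}, and $\bF$ is a GMI step at $(Y_1,Y_2)$.

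\emph{Step 5: partial estimates.}
Let $Y_1,Y_2\in\Pn$ be nonzero, put $Y_i^\epsilon:=Y_i+\epsilon I$, and let $m^\epsilon$ satisfy \eqref{eq:bound} at $(Y_1^\epsilon,Y_2^\epsilon)$. Taking traces in \eqref{eq:W} gives $\sum_i(m_i^\epsilon)^2\tr Y_i^\epsilon\le\sum_im_i^\epsilon\tr Y_i^\epsilon$. Hence $m^\epsilon$ stays bounded as $\epsilon\downarrow0$, and a subsequence converges to some $m$. Since $Y_1\gm Y_2\preceq Y_1^\epsilon\gm Y_2^\epsilon$, both \eqref{eq:W} and \eqref{eq:bound} pass to the limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
For fixed $\alpha$, the rule that uses the weights $s(\alpha)\cdot(\alpha,1-\alpha)$ at every pair lies in $\mathcal F$, by Proposition~\ref{prop:W} and Theorem~\ref{th:safe}. So every $Y^\alpha$ is reported by some rule in $\mathcal F$. Conversely, by Theorem~\ref{th:main} and Proposition~\ref{prop:W}, every rule in $\mathcal F$ satisfies $\bY(Y_1,Y_2)\preceq Y^\alpha$ for some $\alpha$. Its cost is then at least $J((Y^\alpha)^{-1})$, with equality only if $\bY(Y_1,Y_2)=Y^\alpha$. This proves the first claim.

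The map $\alpha\mapsto Y^\alpha\in\PPn$ is continuous on $[0,1]$, which gives existence for continuous $J$. For $J=\det$, the set of minimizers depends only on the eigenvalues $\lambda_j$. Selecting the smallest minimizer at every pair therefore defines a coordinate-free rule, and it is network-conservative by Theorem~\ref{th:safe}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dynamic}]
Updates and predictions preserve conservativeness because they add uncorrelated noise. CI preserves it because $\eta\mapsto(v^\top\eta)^2$ is convex for every $v$. Hence CI has $\Omega_{T,Q}=1$.

Now let $\bF$ be coordinate-free and beat CI at some pair. Write $Q=\sum_jb_jb_j^\top$ with linearly independent vectors $b_j$, and let $w=\sum_j\sigma_jb_j$ with independent uniform signs $\sigma_j$. Put $e:=\sum_jb_j\ne0$, so that $w=-e$ with probability at least $2^{-n}$. Choose a vector $p$ with $p^\top e=1$, and $\delta>0$ with $\delta\,p^\top Qp<1$.

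Take the tree of Proposition~\ref{prop:tree} for $e$, $\delta$ and any $D$, and transform it by the invertible matrix
\[
 A_\epsilon:=pe^\top+\epsilon(I-pe^\top),\qquad\epsilon>0.
\]
Since $A_\epsilon^\top e=e$, the new leaves are $(Y_\ell'e,Y_\ell')$ with $Y_\ell':=A_\epsilon Y_\ell A_\epsilon^\top$. As $\epsilon\downarrow0$, we have $Y_\ell'\to(e^\top Y_\ell e)\,pp^\top$. For small $\epsilon$, all leaves therefore satisfy $\tr(QY_\ell')<1$, and hence $Y_\ell'^{-1}\succ Q$.

For each leaf, take a separate full measurement of the initial state with information matrix $T^\top(Y_\ell'^{-1}-Q)^{-1}T$, and predict it by one step. The predicted information matrix is $Y_\ell'$. Fuse these predictions along the tree. As in the proof of Proposition~\ref{prop:reach}, the measurement errors can be chosen so that they all vanish with probability at least $\frac12$. If they do and $w=-e$, the error of each leaf is $Y_\ell'e$, and the root has $q=\gamma^D\delta$. The estimate \eqref{eq:event}, with the probability $2^{-n-1}$ in place of $1/(4\xi^2)$, gives
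\[
 \Omega_{T,Q}(\bF)\ge2^{-n-1}\gamma^D\delta.
\]
Since $D$ was arbitrary, $\Omega_{T,Q}(\bF)=\infty$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ajgl} J.~Ajgl and O.~Straka. Fusion of multiple estimates by covariance intersection: why and how it is suboptimal. \emph{Int. J. Appl. Math. Comput. Sci.}, 28(3):521--530, 2018.

\bibitem{Ando} T.~Ando. Concavity of certain maps on positive definite matrices and applications to Hadamard products. \emph{Linear Algebra Appl.}, 26:203--241, 1979.

\bibitem{Battistelli} G.~Battistelli, L.~Chisci, G.~Mugnai, A.~Farina and A.~Graziano. Consensus-based linear and nonlinear filtering. \emph{IEEE Trans. Automat. Control}, 60(5):1410--1415, 2015.

\bibitem{Bhatia} R.~Bhatia. \emph{Positive Definite Matrices}. Princeton University Press, 2007.

\bibitem{Chen} L.~Chen, P.~O. Arambel and R.~K. Mehra. Estimation under unknown correlation: covariance intersection revisited. \emph{IEEE Trans. Automat. Control}, 47(11):1879--1882, 2002.

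\bibitem{Cros} C.~Cros, P.-O. Amblard, C.~Prieur and J.-F. Da~Rocha. Revisiting split covariance intersection: correlated components and optimality. arXiv:2501.07915, 2025.

\bibitem{CLUE} R.~Forsling, A.~Hansson, F.~Gustafsson, Z.~Sjanic, J.~L\"ofberg and G.~Hendeby. Conservative linear unbiased estimation under partially known covariances. \emph{IEEE Trans. Signal Process.}, 70:3123--3135, 2022.

\bibitem{survey} R.~Forsling, B.~Noack and G.~Hendeby. A quarter century of covariance intersection: correlations still unknown? \emph{IEEE Control Systems}, 44(2):81--105, 2024.

\bibitem{Grime} S.~Grime and H.~F. Durrant-Whyte. Data fusion in decentralized sensor networks. \emph{Control Eng. Practice}, 2(5):849--863, 1994.

\bibitem{JU} S.~J. Julier and J.~K. Uhlmann. A non-divergent estimation algorithm in the presence of unknown correlations. In \emph{Proc. American Control Conference}, 1997.

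\bibitem{Kahan} W.~Kahan. Circumscribing an ellipsoid about the intersection of two ellipsoids. \emph{Canad. Math. Bull.}, 11(3):437--441, 1968.

\bibitem{ICI2} B.~Noack, J.~Sijs and U.~D. Hanebeck. Inverse covariance intersection: new insights and properties. In \emph{Proc. Int. Conf. Information Fusion}, 2017.

\bibitem{ICI} B.~Noack, J.~Sijs, M.~Reinhardt and U.~D. Hanebeck. Decentralized data fusion with inverse covariance intersection. \emph{Automatica}, 79:35--41, 2017.

\bibitem{PW} W.~Pusz and S.~L. Woronowicz. Functional calculus for sesquilinear forms and the purification map. \emph{Rep. Math. Phys.}, 8:159--170, 1975.

\bibitem{Radtke} S.~Radtke, B.~Noack and U.~D. Hanebeck. Fully decentralized estimation using square-root decompositions. In \emph{Proc. Int. Conf. Information Fusion}, 2020.

\bibitem{Reinhardt} M.~Reinhardt, B.~Noack, P.~O. Arambel and U.~D. Hanebeck. Minimum covariance bounds for the fusion under unknown correlations. \emph{IEEE Signal Process. Lett.}, 22(9):1210--1214, 2015.

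\bibitem{EI} J.~Sijs and M.~Lazar. State fusion with unknown correlation: ellipsoidal intersection. \emph{Automatica}, 48(8):1874--1878, 2012.

\bibitem{TZM} J.~Trumpf, B.~Zamani and C.~Manzie. Conservative fusion of unbiased partial state estimates: CI is optimal. arXiv:2507.16216, 2025.

\bibitem{Wu} Z.~Wu, Q.~Cai and M.~Fu. Covariance intersection for partially correlated random vectors. \emph{IEEE Trans. Automat. Control}, 63(3):619--629, 2018.

\bibitem{Yuan} Y.~Yuan. On a subproblem of trust region algorithms for constrained optimization. \emph{Math. Programming}, 47:53--63, 1990.

\end{thebibliography}
\end{document}
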